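\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\def\co{\colon\thinspace}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Ric}{\operatorname{Ric}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{\bf Infinitely many souls: sharp ranks,\\ all souls, and bounded curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We decide exactly which linear $S^{m-1}\times\R^n$-bundles over $S^4$, with
$m\ge 4$, have infinitely many nonhomeomorphic souls. For some of them we find
all the souls: every closed smooth manifold in the homotopy type occurs.
We also show that $S^2\times S^2\times S^3\times\R^4$ carries metrics with
$0\le\sec\le 1$ and infinitely many nonhomeomorphic souls of bounded diameter.
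No simply-connected manifold of smaller dimension has this property.
\end{abstract}

A complete open manifold with $\sec\ge 0$ contains a closed totally convex
submanifold, its soul, and is diffeomorphic to the normal bundle of that
submanifold~\cite{CG}. The metric determines the soul up to
isometry~\cite{Sha}, but the underlying manifold need not:
Belegradek~\cite{Bel} found infinitely many nonhomeomorphic souls in
$S^3\times S^4\times\R^5$.

Call a closed manifold a {\it soul of $N$} if it is diffeomorphic to the soul
of some complete metric with $\sec\ge 0$ on $N$. Say that $N$ has
{\it infinitely many souls} if its souls lie in infinitely many homeomorphism
types. Every soul of $N$ is homotopy equivalent to $N$, and we show that this
can be the only restriction. Let $S_k$ be the sphere bundle of the rank $4$
vector bundle over $S^4$ with $e=0$ and $p_1=4k$.

\begin{thm}\label{first}
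A closed smooth manifold is a soul of $S_3\times\R^4$ if and only if it is
homotopy equivalent to $S_3$. These manifolds lie in infinitely many
homeomorphism types.
\end{thm}

Infinitely many of these souls are not sphere bundles over $S^4$. We find them
among the nonnegatively curved manifolds of Goette, Kerin and
Shankar~\cite{GKS}, in the case of infinite $H^4$, which is not covered by
the computation of smooth invariants in~\cite{GKS}.

Given vector bundles $\zeta$, $\xi$ over the same base, let $N(\zeta,\xi)$ be
the total space of the pullback of $\xi$ to the sphere bundle $S(\zeta)$.
Theorem~\ref{first} comes from the following general statement.

\begin{thm}\label{main}
Let $\zeta$, $\xi$ be any vector bundles over $S^4$, of ranks $m\ge 4$ and
$n\ge 1$.

{\rm (i)} $N(\zeta,\xi)$ has infinitely many souls if and only if $n\ge 4$ and
the Euler class $e(\zeta)\in H^m(S^4)$ vanishes.

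{\rm (ii)} Let $m=4$, $n\ge 4$ and $e(\zeta)=0$. Then every closed smooth
manifold homotopy equivalent to $S(\zeta)$ is homeomorphic to a soul of
$N(\zeta,\xi)$. If $p_1(\zeta)\equiv 12\pmod{24}$, then it is diffeomorphic to
a soul.
\end{thm}

The main theorem of~\cite{Bel} gives infinitely many souls when both bundles
have structure group $SO(3)$ and either $m=4$, $n>4$, or $m>4$, $n>m+3$.
Belegradek, Kwasik and Schultz~\cite[Theorem 1.1]{BKS} reached $n=4$ for trivial
bundles. Part (i) is a short combination of the methods of these two papers.
Most of the work goes into the last sentence of part (ii).

The souls in Theorem~\ref{main} are $2$-connected, so infinitely many of them
cannot satisfy common bounds on curvature and diameter~\cite{PT}. Such bounds
become possible once the bundles are pulled back from $S^4$ to $S^2\times S^2$.

\begin{thm}\label{bounded}
There are constants $D,\delta>0$ and complete metrics $g_0,g_1,\dots$ on
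$S^2\times S^2\times S^3\times\R^4$ with $0\le\sec\le 1$ whose souls are
pairwise nonhomeomorphic and have diameter $\le D$ and $\Ric\ge\delta$.
Every closed smooth manifold homotopy equivalent to $S^2\times S^2\times S^3$
is homeomorphic to one of these souls.
\end{thm}

\begin{cor}\label{optimal}
{\rm (i)} A simply-connected open $d$-manifold with a sequence of complete
metrics of $0\le\sec\le 1$, whose souls are pairwise nonhomeomorphic and have
bounded diameter, exists if and only if $d\ge 11$.

{\rm (ii)} In dimension $7$, and in each dimension $\ge 9$, there is an infinite
sequence of homotopy equivalent, pairwise nonhomeomorphic, closed
simply-connected manifolds with $0\le\sec\le 1$ and $\Ric\ge\delta>0$.
There is none in dimensions $\le 6$.
\end{cor}

The first examples with bounds on sectional curvature and diameter are due to
Kapovitch, Petrunin and Tuschmann~\cite{KPT}, whose closed manifolds have
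dimension $\ge 10$. The codimension of their souls was lowered to $4$
in~\cite[Theorem 1.2]{BKS}, which gives $d=14$. As in~\cite{KPT, Tot}, we obtain
uniform bounds from torus quotients of a fixed product of spheres.
With nontrivial fundamental group smaller examples exist. Ottenburger found
infinitely many $5$-dimensional souls of codimension three~\cite{Ot1} and
two~\cite{Ot2}, and recently infinitely many positively curved
ones~\cite{Ot3}.

Several cases remain open. We cannot treat $m=3$ in Theorem~\ref{main}, and we
do not know whether, without curvature bounds, a simply-connected
$10$-manifold can have infinitely many souls. We do not know whether the
congruence in Theorem~\ref{main}(ii) is needed. In particular, we do not obtain
the exotic smoothings of $S^3\times S^4$ as souls. Dimension $8$ is missing from
Corollary~\ref{optimal}(ii).

We use the following facts from smooth surgery theory~\cite{Wal, MM}.

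\smallskip\noindent
(S1) A homotopy equivalence $(Y',\partial Y')\to(Y,\partial Y)$ of compact
manifolds of dimension $\ge 6$, with $Y$ and $\partial Y\ne\emptyset$
simply-connected, is homotopic to a diffeomorphism if its normal invariant in
$[Y,G/O]$ is trivial. This is Wall's $\pi$--$\pi$ theorem, which was applied to
souls in~\cite{BKS}.

\smallskip\noindent
(S2) If two homotopy equivalences to a closed simply-connected $7$-manifold
have the same normal invariant, then their domains differ by connected sum with
an element of the group $\Theta_7\cong\Z_{28}$ of homotopy spheres.

\smallskip\noindent
(S3) The groups $\pi_i(G/O)$, $i=1,\dots,7$, are $0,\Z_2,0,\Z,0,\Z_2,0$. The map
$\pi_4(G/O)\to\pi_4(BO)$ is injective, and its image consists of the bundles
with $p_1\in 48\Z$.

\smallskip\noindent
(S4) A fiber homotopy equivalence $f\co S(\alpha')\to S(\alpha)$ over $X$ has a
class $[f]\in[X,G/O]$ lifting the stable difference of the two bundles. With a
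suitable sign convention, the normal invariants of $f$ and of the induced map of
disk bundles are the pullbacks of $[f]$. If $h$ is a homotopy equivalence of
closed manifolds, then the normal invariant of $D(h^*\alpha)\to D(\alpha)$ is
the pullback of that of $h$.
\smallskip

For a bundle $\zeta$ of rank $m\ge 4$ over $S^4$, let $\zeta[j]$ be obtained by
adding to its clutching class $12j$ times the image of a generator of
$\pi_3(SO(3))$. We choose the generator so that $p_1(\zeta[j])=p_1(\zeta)+48j$.
The Euler class does not change.

\begin{lem}\label{surgery}
Let $c\co X\to S^4$ be either the identity of $S^4$ or a degree one map
$S^2\times S^2\to S^4$, and let $\zeta$, $\xi$ be bundles of rank $\ge 4$ over
$S^4$.

{\rm (a)} $N(c^*\zeta[j],c^*\xi[-j])$ is diffeomorphic to $N(c^*\zeta,c^*\xi)$
for every $j$.

{\rm (b)} Suppose $\zeta$ has rank $4$ and $e(\zeta)=0$. If $X=S^2\times S^2$,
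suppose also that $\zeta$ is trivial. Then every closed smooth manifold homotopy
equivalent to $S(c^*\zeta)$ is diffeomorphic to $S(c^*\zeta[j])\#\Sigma$ for
some $j\in\Z$ and $\Sigma\in\Theta_7$.
\end{lem}

\begin{proof}
Let $SG_m$ be the space of degree one self-maps of $S^{m-1}$. As observed
in~\cite{Bel}, the map $\pi_3(SO(3))\to\pi_3(SG_m)$ factors through
$\pi_6(S^3)\cong\Z_{12}$. So there are fiber homotopy equivalences
$f_j\co S(\zeta[j])\to S(\zeta)$ and $f'_j\co S(\xi[-j])\to S(\xi)$.
The class $[f_j]+[f_j']\in\pi_4(G/O)$ has $p_1=0$, so it vanishes by (S3).
Therefore the fiberwise product of the cones on $c^*f_j$ and $c^*f_j'$,
\[
D(c^*\zeta[j])\times_X D(c^*\xi[-j])\longrightarrow
D(c^*\zeta)\times_X D(c^*\xi),
\]
has trivial normal invariant. So does its restriction to the boundary face
$S(c^*\zeta[j])\times_X D(c^*\xi[-j])$. This face and its boundary are
simply-connected, and (a) follows from (S1) by passing to interiors.

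In (b) the bundle $S=S(c^*\zeta)$ has a section, and $S$ is built from it by
attaching cells of dimensions among $3,5,7$. By (S3) the projection gives a
bijection $[X,G/O]\to[S,G/O]$. If $X=S^4$, the classes $[f_j]$ exhaust this
group. If $X=S^2\times S^2$, there is an exact sequence
\[
\pi_4(G/O)\to[X,G/O]\to\pi_2(G/O)\oplus\pi_2(G/O).
\]
The classes $[c^*f_j]$ exhaust the image of the first map. The generator
$\eta^2$ of $\pi_5(S^3)$ gives an element of $\pi_2(SG_4)$ mapping onto the
generator of $\pi_2(G/O)$. Using the two projections $X\to S^2$, we get fiber
homotopy self-equivalences of $X\times S^3$ that realize every element of the
last group. Classes add under composition. Thus in both cases each normal
invariant is realized by a homotopy equivalence with domain some
$S(c^*\zeta[j])$, and (S2) applies.
\end{proof}

All our metrics arise in one way. Let a compact group $L$ act freely and
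isometrically on a closed manifold $Y$ with $\sec\ge 0$, and orthogonally on
$\R^n$. Give $\R^n$ a complete $O(n)$-invariant metric with $\sec\ge 0$. Then
$Y\times_L\R^n$ has $\sec\ge 0$ by O'Neill's formula, and its soul is isometric
to the zero section $Y/L$. Indeed, the bundle projection and the Sharafutdinov
retraction give $1$-Lipschitz homotopy equivalences in both directions between
these two closed manifolds, and such maps must be isometries.

To obtain suitable $Y$ we follow Grove and Ziller~\cite{GZ}. Let
$Q=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$ sit diagonally in $(S^3)^r$,
and let $a,b\in\Z^r$ have all entries congruent to $1$ mod $4$. Let $P(a,b)$ be
the cohomogeneity one $(S^3)^r$-manifold with principal isotropy group $Q$ and
singular isotropy groups
\[
K_-=Q\cdot\{(e^{\mathbf i a_1\theta},\dots,e^{\mathbf i a_r\theta})\},\qquad
K_+=Q\cdot\{(e^{\mathbf j b_1\theta},\dots,e^{\mathbf j b_r\theta})\}.
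\]
Its singular orbits have codimension $2$, so it has an invariant metric with
$\sec\ge 0$~\cite{GZ}. If $a_1=b_1=1$, it is a principal $(S^3)^{r-1}$-bundle
over $S^4$ with Euler numbers $(a_l^2-b_l^2)/8$, $l\ge 2$. These numbers are
arbitrary: take $a_l=\pm(2c+1)$ and $b_l=\pm(2c-1)$ to get the integer $c$.

\begin{proof}[Proof of Theorem~\ref{main}{\rm (i)}]
If $n\le 3$, there are only finitely many souls by~\cite[Theorem 1.3]{BKS}.
That theorem says, in particular, that a simply-connected manifold has only
finitely many souls of dimension $\ge 5$ and codimension $\le 3$, up to
diffeomorphism. If $e(\zeta)\ne 0$, then $m=4$ and $H^4(S(\zeta))$ is finite.
Then $[S(\zeta),G/O]$ is finite, and by (S2) only finitely many closed manifolds
are homotopy equivalent to $S(\zeta)$.

Now let $n\ge 4$ and $e(\zeta)=0$. The structure group of any bundle of rank
$\ge 4$ over $S^4$ reduces to $SO(4)$ and lifts to $S^3\times S^3$. Hence
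$\zeta[j]$ and $\xi[-j]$ are both associated with one principal
$(S^3)^4$-bundle, which is some $P(a,b)$. It follows that $S(\zeta[j])$ is a soul
of $N(\zeta[j],\xi[-j])$, and so of $N(\zeta,\xi)$ by Lemma~\ref{surgery}(a).

The bundle $S(\zeta[j])$ has a section, so $H^4(S^4)$ is a direct summand of its
torsion-free group $H^4$. Its tangent bundle is stably the pullback of
$\zeta[j]$. Thus its first Pontrjagin class has divisibility $|p_1(\zeta)+48j|$,
which is a homeomorphism invariant by Novikov's theorem.
\end{proof}

For part (ii) we need exotic smoothings of $S_k$. By the work of Wilkens, as
completed by Crowley and Nordstr\"om~\cite{CN}, the following holds.

\smallskip\noindent
(S5) A closed $2$-connected $7$-manifold with $H^4\cong\Z$, whose class $p_1$ is
$4k$ times a generator, is diffeomorphic to $S_k\#\Sigma$ for some
$\Sigma\in\Theta_7$. If $k$ is odd, the diffeomorphism type of $S_k\#\Sigma$
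depends only on the class of $\Sigma$ in $\Theta_7/k\Theta_7$.
\smallskip

So for odd $k$ there is something to construct only if $7$ divides $k$. Fix a
positive odd multiple $t$ of $7$, and set $\beta=t-2$ and $\gamma=t+2$. Let
$q\equiv 1\pmod 4$ be a positive integer prime to $21\beta\gamma$. Put
$a_1=b_1=q$ and
\[
(a_2,a_3)=\pm(\beta+2\gamma,\ \beta-2\gamma),\qquad
(b_2,b_3)=\pm(\gamma+2\beta,\ \gamma-2\beta),
\]
with signs making all entries congruent to $1$ mod $4$.

The quotient $B$ of $P(a,b)$ by the last two factors $S^3$ is an orbifold. Its
underlying space is $S^4$, and it has isotropy $\Z_q$ along two real projective
planes $R_\pm$. Letting these two factors act on $\HH$ by left and right
multiplication, we get a rank $4$ orbibundle $E$ over $B$. Let $W$ be its disk
bundle, and let $M_q=\partial W$. Since $q$ is prime to $a_2\pm a_3$ and
$b_2\pm b_3$, this is a manifold, denoted $M^7_{\underline a,\underline b}$
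in~\cite{GKS}. Since $a_2^2-a_3^2=b_2^2-b_3^2$, it is $2$-connected with
$H^3\cong H^4\cong\Z$ by~\cite[Theorem B]{GKS}. Let $g\in H^4(M_q;\mathbb Q)$ be
the pullback of the class whose integral over $B$ is $q^{-2}$.

\begin{prop}\label{exotic}
The class $g$ generates $H^4(M_q;\Z)$, and $p_1(M_q)=12t\,g$. For every
$\Sigma\in\Theta_7$ there is a $q$ such that $M_q$ is diffeomorphic to
$S_{3t}\#\Sigma$.
\end{prop}

\begin{proof}
First we compute characteristic numbers on $B$; compare~\cite{GKS}.
We have $B=B_-\cup B_+$, where the halves $B_\pm=(S^3\times D^2)/K_\pm$ meet in
$S^3/Q$. The identity component of $K_-$ is a circle. It acts on $S^3$ as $q$
times the Hopf action, on $D^2$ with weight $4$, and on $\HH$ with weights
$4\gamma$ and $2\beta$ (for a suitable complex structure compatible with the
orientation). For $K_+$ the weights on $\HH$ are $4\beta$ and $2\gamma$.

Give the orbibundles $S^3\times D^2\to B_\pm$ connections that near the boundary
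are the flat ones with holonomy $Q$. On the double cover $(S^3\times D^2)/S^1$
of $B_-$, let $\omega$ be the Chern form of the line bundle of weight one. Then
$4\omega$ is a Thom form of the core $2$-sphere, which covers $R_-$. Orient $B$
so that the integral of $\omega$ over this sphere is $1/q$. Then
\[
\int_{R_-}\omega=\frac1{2q},\qquad
\int_{B_-}\omega^2=\frac1q\cdot\frac14\cdot\frac1{2q}=\frac1{8q^2}.
\]
Conjugation by $(\mathbf i+\mathbf j)/\sqrt2$ preserves $Q$ and the orientations
of $S^3$ and $\HH$. It induces an orientation-reversing diffeomorphism of $B$
that exchanges the halves. Hence $p_1(B)=0$, and $B_+$ contributes by the same
formulas as $B_-$, with $b$ in place of $a$ and the opposite sign. This gives
$e(E)=0$ and
\[
\int_Bp_1(E)=\frac{(16\gamma^2+4\beta^2)-(16\beta^2+4\gamma^2)}{8q^2}
=\frac{12t}{q^2},
\]
so $p_1(M_q)=12t\,g$. In the same way, appending entries $a_l$, $b_l$ to $a$,
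$b$ produces a principal $S^3$-bundle over $M_q$ with Euler class
\begin{equation}\label{euler}
\tfrac18(a_l^2-b_l^2)\,g .
\end{equation}
In particular, $g$ is integral.

Second, we check that $g$ is a generator. Let $z$ generate $H^3(M_q)$, and let
$\nu$ be its value on a regular fiber of $M_q\to B$. Then
$\langle gz,[M_q]\rangle=\pm\nu/q^2$ is an integer, so it suffices to show that
$\nu$ divides $q^2$. By the Gysin sequence with coefficients in $\Z[1/q]$, the
number $\nu$ is a unit in that ring, and hence odd.

Now use coefficients in $\Z[1/2]$. The two halves of $M_q$ meet in
$(S^3\times S^3)/Q$, whose group $H^3$ has the basis $z_1,z_2$ given by the two
factors. The halves retract onto $(S^3\times S^3)/K_\pm$. For either circle,
and suitable orientations of the factors, $z_1$ and $z_2$ transgress to $q^2$
and $8\beta\gamma$ times the generator of $H^4(BS^1)$. So
$8\beta\gamma z_1-q^2z_2$ descends to the quotient by either circle, and then by
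averaging to the quotient by $K_\pm$. It therefore extends over $M_q$. Its value
on the fiber is $\pm q^2$, so the odd number $\nu$ divides $q^2$.

Third, we express the smooth structure by a trigonometric sum. We use Milnor's
invariant~\cite{Mil}. Let $M=\partial Z$ be an oriented $7$-manifold whose class
$p_1$ vanishes mod $7$. Lift $p_1(Z)$ to $\bar p\in H^4(Z,M;\Z_7)$ and put
\[
\lambda(M)=2\langle\bar p^2,[Z]\rangle-\sign Z\in\Z_7 .
\]
This does not depend on the lift. It does not depend on $Z$, since by the
signature theorem closed $8$-manifolds satisfy $\sign\equiv 2p_1^2\pmod 7$.
We have $\lambda(S_{3t}\#\Sigma)=\lambda(\Sigma)$, and $\lambda$ identifies
$\Theta_7/7\Theta_7$ with $\Z_7$. Also, $S_{3t}$ has an orientation-reversing
diffeomorphism, namely a fiberwise reflection. By (S5), it remains to prove that
$\lambda(M_q)$ takes every value in $\Z_7$ up to sign.

Glue a smooth coboundary $Z$ of $M_q$ to $W$, obtaining a closed orbifold
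$Y=W\cup-Z$ with singular set $R_-\cup R_+$. Kawasaki's signature
theorem~\cite{Kaw} gives
\[
\sign Y=\tfrac1{45}(7p_2-p_1^2)[Y]+\Delta ,
\]
where $\Delta$ is the contribution of the singular set. As $7\nmid q$, the
orbifold Pontrjagin classes and numbers of $Y$ can be reduced mod $7$. Since
$e(E)=0$, the intersection form of $W$ is zero, and $p_1(W)\equiv0\pmod 7$.
Hence $\lambda(M_q)\equiv\Delta\pmod 7$.

The nontrivial isotropy elements along $R_-$ are $e^{\mathbf i\theta}$ with
$\theta=2\pi l/q$, $0<l<q$. Each contributes $1/q$ times the integral over $R_-$
of
\[
\prod_{w\in\{4,\,2\beta,\,4\gamma\}}\coth\bigl(w\omega+\tfrac i2w\theta\bigr)
=i\,f(\theta-2i\omega),\qquad
f(\theta)=\cot2\theta\,\cot\beta\theta\,\cot2\gamma\theta .
\]
The contribution is thus $f'(\theta)/q^2$. (Up to a constant factor, the sum of
these terms is the signature part of the generalized Dedekind sum
of~\cite{GKS}.) We subtract the corresponding terms for $R_+$. Using
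$2\cot2x=\cot x-\tan x$, we find
\[
\cot2\theta\,(\cot\beta\theta\cot2\gamma\theta-\cot\gamma\theta\cot2\beta\theta)
=-4\Psi(2\theta),\qquad
\Psi(\phi)=\frac{\cos^2\phi\,\sin t\phi}{\sin\beta\phi\,\sin\gamma\phi}.
\]
As $q$ is odd, it follows that
$\Delta=-8q^{-2}\sum_{l=1}^{q-1}\Psi'(2\pi l/q)$.

Finally, we evaluate this sum. Let $\kappa(\phi)=\cos\phi/\sin^2\phi$. For odd
$p>0$ write $\phi_l=2\pi l/p$ and $\chi(p)=(-1)^{(p-1)/2}$. Comparing poles, one
gets the identities
\begin{equation}\label{distr}
\begin{gathered}
\sum_{l=0}^{p-1}\kappa(\phi_l+s)=p^2\kappa(ps),\qquad
\sum_{l=0}^{p-1}\csc^2(\phi_l+s)=p^2\csc^2ps,\\
\sum_{l=0}^{p-1}\sec(\phi_l+s)=\chi(p)\,p\sec ps .
\end{gathered}
\end{equation}
Letting $s\to0$ in the first two gives $\sum_{l\ne0}\kappa(\phi_l)=-(p^2-1)/6$
and $\sum_{l\ne0}\csc^2\phi_l=(p^2-1)/3$.

The function $\Psi(\phi)\kappa(q\phi)$ has period $\pi$ and decays as
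$|\operatorname{Im}\phi|\to\infty$, so its residues mod $\pi$ add up to zero.
The numbers $q,\beta,\gamma$ are odd and pairwise coprime. The poles, and their
residues, are as follows.
\begin{itemize}
\item At $\phi=2\pi l/q$, $0<l<q$, the residue is $\Psi'(\phi)/q^2$.
\item At $\phi=2\pi l/p$, $0<l<p$, where $p\in\{\beta,\gamma\}$, it is
$(1+\sec2\phi)\kappa(q\phi)/4p$.
\item At $\phi=0$ it is $t(t^2+2-q^2)/6\beta\gamma q^2$.
\end{itemize}
Therefore
\[
\Delta=\frac{4t(t^2+2-q^2)}{3\beta\gamma q^2}
+2\sum_{p\in\{\beta,\gamma\}}\Bigl(A_p(q)-\frac{p^2-1}{6p}\Bigr),
\]
where
\[
A_p(q)=\frac1p\sum_{l=1}^{p-1}\sec(2\phi_l)\,\kappa(q\phi_l)
\]
depends only on $q$ mod $p$. Since $t\equiv0$, $\beta\equiv-2$ and
$\gamma\equiv2\pmod 7$, we obtain
\[
\lambda(M_q)\equiv2\bigl(A_\beta(q)+A_\gamma(q)\bigr)\pmod 7 .
\]
We need only three values of $A_p$. They follow from \eqref{distr}, the relation
$\sec''=2\sec^3-\sec$, and the identities
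\begin{gather*}
\sec(2\phi)\,\kappa(\phi)=\kappa(\phi)
+\tfrac1{\sqrt2}\bigl(\sec(\phi+\tfrac\pi4)+\sec(\phi-\tfrac\pi4)\bigr),\\
\sec(\phi)\,\kappa(\phi)=\csc^2\phi,\qquad
\sec(\phi)\,\kappa(2\phi)=\tfrac14\bigl(\kappa(\phi)+\sec\phi-\sec^3\phi\bigr).
\end{gather*}
For $p\in\{\beta,\gamma\}$ we have $p^2\equiv4\pmod 7$, and the values are
\begin{align*}
A_p(1)&=\pm2-\frac{p^2+11}{6p}&&\equiv\pm2+p^{-1}\pmod 7,\\
A_p(2)&=\frac{p^2-1}{3p}&&\equiv p^{-1}\pmod 7,\\
A_p(4)&=-\frac{p^2-1}{8}\chi(p)-\frac{p^2-1}{24p}
&&\equiv-3\chi(p)-p^{-1}\pmod 7 .
\end{align*}
Here $\beta^{-1}\equiv3$, $\gamma^{-1}\equiv-3$, and
$\chi(\beta)=\chi(\gamma)=:\chi$. By the Chinese remainder theorem there are
admissible $q$ with each of the following pairs of residues.
\[
\begin{array}{c|cccc}
(q\bmod\beta,\ q\bmod\gamma)&(4,4)&(1,2)&(4,2)&(2,4)\\ \hline
A_\beta(q)+A_\gamma(q)\bmod 7&\chi&\pm2&1-3\chi&-1-3\chi
\end{array}
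\]
One of the last two entries is $\pm4$. So every nonzero residue occurs up to
sign, and $q=1$ gives $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm (ii)}]
Splitting off a trivial summand of $\xi$, we may assume $n=4$. By
Lemma~\ref{surgery}(b), the given manifold has the form $M=S\#\Sigma$ with
$S=S(\zeta[j])$. We saw that $S$ is a soul, and this proves the first claim.

If $p_1(\zeta)\equiv12\pmod{24}$, then $S\cong S_{3t}$ with $t$ odd and positive,
because $S_{-k}\cong S_k$. If $7\nmid t$, then $M\cong S$ by (S5). Otherwise
Proposition~\ref{exotic} lets us take $M=M_q$. It remains to find the normal
bundle.

Let $h\co M\to S$ be the homotopy equivalence that collapses $\Sigma$, and let
$\pi\co M\to S^4$ be its composite with the bundle projection. Since $S$ has a
section, $M\simeq(S^3\vee S^4)\cup e^7$, and the inclusion $\sigma\co S^4\to M$
satisfies $\pi\sigma\simeq\mathrm{id}$. Append two entries to each of $a$ and
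$b$, and let the two new factors $S^3$ act on $\HH$ by left and right
multiplication. This gives a rank $4$ bundle $\eta$ over $M$. Its total space
$P(a,b)\times_{(S^3)^4}(S^3\times\HH)$ has $\sec\ge0$ with soul $M$. Since $g$ is
a generator, \eqref{euler} shows that the new entries can be chosen so that
$\sigma^*\eta\cong\xi[-j]$.

We claim that $\eta\cong(\pi\varphi)^*\xi[-j]$ for some self-equivalence
$\varphi$ of $M$. The bundle $\eta$ is pulled back from the classifying space
$\mathcal B$ of the orbifold $B$. This space is simply-connected and has the
$\Z[1/q]$-homology of $S^4$. As $q$ is prime to $6$, the composite of $\sigma$
with $M\to\mathcal B$ becomes a homotopy equivalence after localization at the
primes $2$ and $3$. After this localization, then, $\eta$ is the pullback of
$\xi[-j]$ by a map to $S^4$ that agrees with $\pi$ on $S^3\vee S^4$. This map
differs from $\pi$ on the top cell by some $u\in\pi_7(S^4)_{(2,3)}$.

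Since $\pi_7(BSO(4))\cong\Z_{12}\oplus\Z_{12}$, we may replace $u$ by an element
of $\pi_7(S^4)$ congruent to it mod $12$, without changing the pullback. Let
$\varphi$ be obtained from the identity by adding $\sigma u$ on the top cell. It
induces the identity on homology, so it is a homotopy equivalence. The bundles
$\eta$ and $(\pi\varphi)^*\xi[-j]$ agree on $S^3\vee S^4$. Their difference on the
top cell lies in a quotient of $\pi_7(BSO(4))$ and vanishes after localization.
The localization does not change that quotient, so the claim follows.

The homotopy equivalence $h\varphi$ preserves $p_1$. Since
$[S,G/O]\cong\pi_4(G/O)$ is detected by $p_1$, its normal invariant is trivial.
By (S4) and (S1), the total space of $\eta$ is diffeomorphic to
$N(\zeta[j],\xi[-j])$, which is $N(\zeta,\xi)$ by Lemma~\ref{surgery}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bounded}]
Let $x,y$ be the standard generators of $H^2(S^2\times S^2)$, and let $L(v)$ be
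the complex line bundle with Chern class $v$. For $j\ge1$ put $r=3j$ and
\[
\zeta_j=L(3rx+3y)\oplus L(rx-y),\qquad
\xi_j=L(rx+y)\oplus L(3rx-3y).
\]
Both bundles have $w_2=0$ and $e=0$, while $p_1(\zeta_j)=48j\,xy=-p_1(\xi_j)$.
Being spin, they are pulled back from $S^4$ by the degree one map $c$. Rank $4$
bundles over $S^4$ are determined by $e$ and $p_1$. Hence
$\zeta_j\cong c^*\varepsilon[j]$ and $\xi_j\cong c^*\varepsilon[-j]$, where
$\varepsilon$ is the trivial bundle of rank $4$. By Lemma~\ref{surgery}(a),
\[
N(\zeta_j,\xi_j)\cong S^2\times S^2\times S^3\times\R^4 .
\]
The first Pontrjagin class of $S(\zeta_j)$ has divisibility $48j$, so these
manifolds are pairwise nonhomeomorphic. Changing the sign of $j$ in
$S(c^*\varepsilon[j])$ does not change the manifold, because $S^2\times S^2$
has an orientation-reversing diffeomorphism. So by Lemma~\ref{surgery}(b), the
$S(\zeta_j)$ and $S^2\times S^2\times S^3$ represent all homeomorphism types of
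smooth manifolds in the homotopy type. Let $g_0$ be a product metric.

To define $g_j$, give $\mathbb C^2$ a complete rotationally symmetric metric with
$\sec\ge0$ that is a cylinder outside a compact set. Let
$Y=S^3\times S^3\times S^3\times\mathbb C^2$, with round spheres. Then
$N(\zeta_j,\xi_j)$ is the quotient of $Y$ by a free isometric $T^2$-action, so it
has $\sec\ge0$ with soul $S(\zeta_j)$. The orbits are spanned by the two Killing
fields whose weights on the eight complex coordinates are
\[
U=(\epsilon,\epsilon;\ 0,0;\ 3,1;\ 1,3),\qquad
V=(0,0;\ 1,1;\ 3,-1;\ 1,-3),\qquad\epsilon=1/r .
\]
The key point is that $U$ and $V$ are linearly independent at each point of $Y$
for every $\epsilon\in[0,1]$, including $\epsilon=0$. Indeed, on the second sphere
$U$ vanishes and $V$ has no zeros, while $U$ has no zeros on the third sphere.

The O'Neill tensor is a continuous function of $U$, $V$, their covariant
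derivatives, and the inverse of their Gram matrix. On the cylindrical end these
data do not depend on the radial coordinate. By compactness, the curvatures of
the quotients are bounded above independently of $j$. The diameters of the souls
are at most that of $(S^3)^3$.

For the Ricci bound, work on $(S^3)^3$ with any $\epsilon\in[0,1]$. Let $H$ be the
orthogonal complement of $U$ and $V$, and let $v\in H$ be a unit vector. Suppose
that every plane in $H$ containing $v$ is flat in $(S^3)^3$. Choose a factor in
which $v$ has a nonzero component $v_i$. The projection of $H$ to that factor is
then the line through $v_i$. So the $2$-plane perpendicular to $v_i$ in that
factor is orthogonal to $H$, and it must be the span of $U$ and $V$. This is
impossible, since $V$ has nonzero components in two factors.

Thus the curvatures of the planes spanned by $v$ and the other vectors of an
orthonormal basis of $H$ have positive sum. By compactness this sum has a
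positive lower bound independent of $v$ and $\epsilon$. By O'Neill's formula it
bounds the Ricci curvature of every $S(\zeta_j)$ from below. Rescaling all the
metrics by one constant gives $\sec\le1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{optimal}]
For existence, multiply the open manifolds of Theorem~\ref{bounded} by Euclidean
spaces, and their souls by round spheres of dimension $\ge2$. The divisibility
of $p_1$ still distinguishes the resulting closed manifolds.

By Tuschmann~\cite{Tus} and Fang--Rong~\cite{FR}, closed simply-connected
manifolds of dimension $\le6$ with common bounds on $|\sec|$ and diameter lie in
finitely many diffeomorphism types. With Myers' theorem, this completes (ii).
Souls are totally convex, so in (i) they must have dimension $\ge7$. Their
codimension is then at least $4$ by~\cite[Theorem 1.3]{BKS}, and hence
$d\ge11$.
\end{proof}

\end{document}
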